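# A short proof of the center manifold theorem for dual semigroups without sun-reflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssens proved a $C^k$ center manifold theorem for admissible perturbations of a $\mathcal C_0$-semigroup on a Banach space that need not be sun-reflexive. We give a short and self-contained proof, smoothness included, and remove one of its hypotheses. A first-order criterion for mild solutions replaces the regularity theory behind the variation-of-constants formula. Projecting only after integration makes a spectral decomposition of the sun-star space unnecessary. Smoothness of every order up to $k$ follows from one lemma on a linear contraction. The theorem for abstract delay differential equations (DDEs) is recovered as a special case.

**Keywords.** Delay equation, sun-star calculus, admissible range, variation of constants, center manifold.

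**MSC.** Primary 34K19; Secondary 34K30, 47D06.

## 1 Introduction

Consider the abstract DDE
$$\dot x(t)=Bx(t)+F(x_t),\qquad t\ge0. \tag{1}$$
Here $B$ generates a $\mathcal C_0$-semigroup $S$ on a Banach space $Y$, the history $x_t=x(t+\cdot)$ lies in $X=C([-h,0],Y)$, and $F$ maps $X$ to $Y$. Janssens [8] rewrote (1) as an integral equation
$$u(t)=T_0(t)\varphi+j^{-1}\int_0^tT_0^{\odot\star}(t-\tau)G(u(\tau))\,d\tau, \tag{2}$$
where $T_0$ is a $\mathcal C_0$-semigroup on $X$, $j:X\to X^{\odot\star}$ is the canonical embedding, and $G:X\to X^{\odot\star}$. In [9] he studied (2) for arbitrary $X$ and $T_0$. That article leads up to a center manifold theorem [9, Theorem 39], which we reprove here.

The proof in [9] has three substantial parts.

1. Equation (2) is rewritten in terms of the linearized semigroup, using Favard classes, weak$^\star$ differentiability and approximation by Lipschitz solutions.
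2. An exponential trichotomy on $X$ is lifted through $X^\star$, $X^\odot$ and $X^{\odot\star}$. An additional hypothesis, H-III, is imposed on the lifted subspaces.
3. Smoothness is taken from [3, Sections IX.6–7], which rests on contractions on scales of Banach spaces [17].

Later work on periodic problems [10, 11] follows the same route. Other proofs of smoothness use a lemma of Henry [7], fiber contraction [16], a $C^m$ fixed point theorem on scales [15], or a direct induction on the order of the derivative [1, 14].

### 1.1 Structure and outline

In Section 2 we characterize solutions by their deviation from the semigroup over one short time step. Part 1 then reduces to subtracting two limits.

In Section 3 we prove the center manifold theorem, Theorem 7. Part 2 and H-III are not needed, because projections are applied only to elements of $X$. Part 3 is replaced by Lemma 5. Only the first derivative of the fixed point has to be identified. The higher ones exist because the variational equation is solved in a space of differentiable functions.

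Section 4 treats (1). The appendix recovers the description in [9] of the largest admissible range and comments on H-III. Neither is used in the proof of Theorem 7.

The overall scheme is the Lyapunov–Perron method, as in [3, 9], and the individual devices have classical precedents. We credit these where they occur.

### 1.2 Conventions and notation

i. Banach spaces are real, although Section 2 and Proposition 10 hold verbatim over $\mathbb C$. Intervals are non-degenerate. The letter $C$ denotes constants that may change from line to line.

ii. $X^\odot$ is the closed subspace of $X^\star$ on which the adjoint of $T_0$ is strongly continuous. The restricted semigroup is $T_0^\odot$, and $T_0^{\odot\star}$ is its adjoint on $X^{\odot\star}=(X^\odot)^\star$. We put $\langle x^\odot,jx\rangle=\langle x,x^\odot\rangle$. From duality theory [3, 13] we need only that $j$ is an isomorphism onto the closed subspace $jX$, and that $T_0^{\odot\star}(t)j=jT_0(t)$.

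iii. For a Banach space $E$ and $\mu\ge0$, we write $BC^\mu(E)$ for the Banach space of continuous $f:\mathbb R\to E$ with
$$\|f\|_\mu:=\sup_{t\in\mathbb R}e^{-\mu|t|}\|f(t)\|<\infty .$$

## 2 Admissibility and linear perturbation

### 2.1 A first-order criterion for solutions

Let $U$ be a $\mathcal C_0$-semigroup on $X$ with the same sun dual as $T_0$. For an interval $J$, a continuous $f:J\to X^{\odot\star}$ and $s\le t$ in $J$, the weak$^\star$ integral $v_U(t,s,f)=\int_s^tU^{\odot\star}(t-\tau)f(\tau)\,d\tau$ is defined by
$$\langle x^\odot,v_U(t,s,f)\rangle=\int_s^t\langle U^\odot(t-\tau)x^\odot,f(\tau)\rangle\,d\tau .$$
It has four elementary properties.

- **(V1)** $\|v_U(t,s,f)\|\le\sup_{0\le\tau\le t-s}\|U(\tau)\|\int_s^t\|f(\tau)\|\,d\tau$.
- **(V2)** $v_U(t,r,f)=U^{\odot\star}(t-s)v_U(s,r,f)+v_U(t,s,f)$ for $r\le s\le t$.
- **(V3)** $t\mapsto v_U(t,s,f)$ is norm continuous.
- **(V4)** $\varepsilon^{-1}v_U(t+\varepsilon,t,f)\to f(t)$ weakly$^\star$ as $\varepsilon\downarrow0$.

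For (V3), write the integral as $\int_0^{t-s}U^{\odot\star}(\tau)f(t-\tau)\,d\tau$ and use the uniform continuity of $f$ on compact intervals. The others follow directly from the definition and the strong continuity of $U^\odot$.

**Definition 1.** A closed subspace $Z\subseteq X^{\odot\star}$ is an **admissible range** for $U$ if $v_U(t,s,f)\in jX$ for all $s<t$ and all continuous $f:[s,t]\to Z$. A continuous $u:J\to X$ is a **$U$-solution with forcing** $f\in C(J,X^{\odot\star})$ if
$$ju(t)=jU(t-s)u(s)+v_U(t,s,f)\qquad\text{for all } s\le t\text{ in }J. \tag{3}$$

In [9] admissibility is tested within one fixed interval, which is equivalent by translation and (V2). Property (V2) also shows that solutions on adjacent intervals can be joined if they agree at the common endpoint. Likewise, if $J$ has a smallest element, it suffices to check (3) for $s=\min J$.

**Lemma 2.** *Let $u:J\to X$ and $f:J\to X^{\odot\star}$ be continuous. Then $u$ is a $U$-solution with forcing $f$ if and only if, for every $\tau\in J$ with $\tau<\sup J$,*
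$$\varepsilon^{-1}j\bigl(u(\tau+\varepsilon)-U(\varepsilon)u(\tau)\bigr)\to f(\tau)\quad\text{weakly}^\star\text{ as }\varepsilon\downarrow0. \tag{4}$$

*Proof.* Necessity is (V4). For sufficiency, fix $s<t$ in $J$ and $x^\odot\in X^\odot$. The function $g(\tau):=\langle u(\tau),U^\odot(t-\tau)x^\odot\rangle$ is continuous on $[s,t]$, and
$$\frac{g(\tau+\varepsilon)-g(\tau)}{\varepsilon}=\Bigl\langle U^\odot(t-\tau-\varepsilon)x^\odot,\ \varepsilon^{-1}j\bigl(u(\tau+\varepsilon)-U(\varepsilon)u(\tau)\bigr)\Bigr\rangle .$$
Along any sequence $\varepsilon\downarrow0$, the first entry converges in norm. The second converges weakly$^\star$, so it is bounded by the uniform boundedness principle. Hence $g$ has right derivative $\langle U^\odot(t-\tau)x^\odot,f(\tau)\rangle$ on $[s,t)$. A continuous function with a continuous right derivative is of class $C^1$. Integration over $[s,t]$ gives (3). ∎

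Differentiating $U(t-\tau)u(\tau)$ is the usual way to derive a variation-of-constants formula; compare [9, Proposition 21]. We do not split the difference quotient into two terms, so $u$ need not be differentiable or lie in the domain of a generator.

### 2.2 The perturbation theorem

Let $Z$ be an admissible range for $T_0$ and let $L\in\mathcal L(X,Z)$. For $g\in C([s,t],X)$, the equation
$$u=g+j^{-1}v_{T_0}(\cdot,s,Lu) \tag{5}$$
has a unique continuous solution, and it depends linearly and boundedly on $g$. Indeed, by (V3) and (V1) the integral operator acts on $C([s,t],X)$ and its $n$th power has norm at most $C^n/n!$.

Taking $s=0$ and $g=T_0(\cdot)\varphi$ defines $T(\cdot)\varphi$ on $[0,\infty)$. It is the unique $T_0$-solution $u$ with forcing $Lu$ and $u(0)=\varphi$. By uniqueness and translation invariance, $T$ is a $\mathcal C_0$-semigroup, the **perturbation of $T_0$ by $L$**.

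By (V1) we have $\|T(\varepsilon)-T_0(\varepsilon)\|=O(\varepsilon)$, so the two semigroups have the same sun dual. Property (V4) gives a relation familiar from [2, 4]:
$$\varepsilon^{-1}j\bigl(T(\varepsilon)x-T_0(\varepsilon)x\bigr)\to Lx\quad\text{weakly}^\star\text{ as }\varepsilon\downarrow0,\qquad x\in X. \tag{6}$$

**Theorem 3** (cf. [9, Theorem 22 and Corollary 23]).

i. *Let $u:J\to X$ and $f:J\to X^{\odot\star}$ be continuous. Then $u$ is a $T_0$-solution with forcing $Lu+f$ if and only if it is a $T$-solution with forcing $f$.*

ii. *The semigroups $T_0$ and $T$ have the same admissible ranges.*

*Proof.* i. The quotients in (4) for $U=T_0$ and $U=T$ differ by the quotient in (6) with $x=u(\tau)$. Apply Lemma 2.

ii. Let $Z'$ be admissible for $T_0$ and let $f:[s,t]\to Z'$ be continuous. Solve (5) with $g=j^{-1}v_{T_0}(\cdot,s,f)$. Then $u$ is a $T_0$-solution with forcing $Lu+f$ and $u(s)=0$. Part i gives $v_T(t,s,f)=ju(t)\in jX$, so $Z'$ is admissible for $T$.

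In particular $Z$ is admissible for $T$. Part i with $f=-Lu$ shows that $T_0$ is the perturbation of $T$ by $-L$, so the converse follows by symmetry. ∎

## 3 Center manifolds

### 3.1 The semiflow and the hypotheses

**Hypothesis H-I.** The map $G:X\to Z$ is of class $C^k$ for an integer $k\ge1$, where $Z$ is an admissible range for $T_0$, and $G(0)=0$.

As $G$ is locally Lipschitz, Picard iteration gives a unique maximal solution $\Sigma(\cdot,\varphi)$ of (2) for each $\varphi\in X$. By Lemma 2, the condition $G(0)=0$ says exactly that $0$ is an equilibrium of the semiflow $\Sigma$.

Put $L:=DG(0)$ and $R:=G-L$. Both take values in the closed subspace $Z$. Let $T$ be the perturbation of $T_0$ by $L$. By Theorem 3, $Z$ is admissible for $T$, and the $T_0$-solutions $u$ with forcing $G\circ u$ are exactly the solutions of
$$u(t)=T(t-s)u(s)+j^{-1}v_T(t,s,R\circ u),\qquad s\le t. \tag{7}$$
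On a compact time interval, Gronwall's inequality gives $\Sigma(t,\varphi)=O(\|\varphi\|)$ as $\varphi\to0$. Then (7) gives $\Sigma(t,\varphi)=T(t)\varphi+o(\|\varphi\|)$, so $T$ is the linearization of $\Sigma$ at $0$.

**Hypothesis H-II.** There is a decomposition $X=X_-\oplus X_0\oplus X_+$ into closed, positively $T$-invariant subspaces, with projections $P_-,P_0,P_+$. On $X_0$ and $X_+$ the semigroup extends to a $\mathcal C_0$-group. For some $\beta>0$ and every $\varepsilon>0$,
$$\|T(t)P_-\|+\|T(-t)P_+\|\le Ce^{-\beta t}\quad(t\ge0),\qquad \|T(t)P_0\|\le C_\varepsilon e^{\varepsilon|t|}\quad(t\in\mathbb R).$$

This is the trichotomy of [9], with $\beta=\min\{-a,b\}$ in the notation used there. We assume H-I and H-II throughout this section and put $Q:=I-P_0$. By invariance, all the projections commute with $T$.

### 3.2 The linear inhomogeneous equation

We use a discrete Green's function, as in [7, Section 7.6]. In the related setting of non-densely defined generators, Magal and Seydi [12] also work with projections on the state space.

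**Lemma 4.** *Let $0<\mu<\beta$.*

i. *For $f\in BC^\mu(Z)$ and $\xi\in X_0$ there is exactly one $T$-solution $u\in BC^\mu(X)$ with forcing $f$ and $P_0u(0)=\xi$. It equals $T(\cdot)\xi+Kf$, where $K:BC^\mu(Z)\to BC^\mu(X)$ is bounded and linear, and $Kf$ does not depend on $\mu$.*

ii. *$QK$ is bounded from $BC^0(Z)$ to $BC^0(X)$.*

iii. *If a bounded sequence $(f_n)$ in $BC^\mu(Z)$ converges locally uniformly to $f$, then $Kf_n\to Kf$ locally uniformly.*

*Proof.* *1. Existence.* For $m\in\mathbb Z$ put $y_m:=j^{-1}v_T(m,m-1,f)\in X$. By (V1), $\|y_m\|\le Ce^{\mu|m|}\|f\|_\mu$. Let $\Pi_m:=P_-$ for $m\le0$ and $\Pi_m:=P_-+P_0$ for $m>0$. Define
$$x_n:=\sum_{m\le n}T(n-m)\Pi_my_m-\sum_{m>n}T(n-m)(I-\Pi_m)y_m,\qquad n\in\mathbb Z .$$
The $Q$-component of the $m$th term has norm at most $Ce^{\mu|n|}e^{-(\beta-\mu)|n-m|}\|f\|_\mu$.

A $P_0$-component occurs only if $0<m\le n$ or $n<m\le0$. In both cases $|m|=|n|-|n-m|$. Taking $\varepsilon=\mu/2$ in H-II, we bound this component by $Ce^{\mu|n|}e^{-\mu|n-m|/2}\|f\|_\mu$.

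Hence the series converge, $\|x_n\|\le Ce^{\mu|n|}\|f\|_\mu$, and $P_0x_0=0$. Moreover,
$$x_n-T(1)x_{n-1}=\Pi_ny_n+(I-\Pi_n)y_n=y_n .$$
The solutions
$$(Kf)(t):=T(t-n)x_n+j^{-1}v_T(t,n,f),\qquad n\le t\le n+1,$$
therefore agree at the integers and join to a $T$-solution on $\mathbb R$ with $\|Kf\|_\mu\le C\|f\|_\mu$. Adding $T(\cdot)\xi$ gives the required solution. The estimate of the $Q$-components also holds for $\mu=0$, which proves ii.

*2. Uniqueness.* The difference $w\in BC^\mu(X)$ of two such solutions satisfies $w(t)=T(t-s)w(s)$ for $s\le t$. Hence $P_0w(t)=T(t)P_0w(0)=0$. Also $P_\pm w(t)=T(t-s)P_\pm w(s)\to0$ as $s\to\pm\infty$, since $\mu<\beta$. So $w=0$.

*3. Convergence.* The assumptions of iii imply that $f_n\to f$ in $BC^{\mu'}(Z)$ for $\mu<\mu'<\beta$. Apply i with $\mu'$. ∎

### 3.3 Linear equations depending on a parameter

Fix $\eta:=\beta/(k+1)$. Let $c>0$ bound the norms of $K$ on $BC^{\eta},BC^{2\eta},\dots,BC^{k\eta}$ and the norm of $QK$ on $BC^0$.

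We consider functions $w(p,t)$ of a parameter $p\in\mathbb R^d$ and of $t\in\mathbb R$. Derivatives $\partial^\alpha$ act on $p$, while $K$ acts on $t$. For $r\in\{0,1\}$, let $\mathcal E^m_r(E)$ be the space of $E$-valued $w$ such that, for all $|\alpha|\le m$, the derivative $\partial^\alpha w$ exists, is jointly continuous, and satisfies
$$\sup_p\|\partial^\alpha w(p,\cdot)\|_{(r+|\alpha|)\eta}<\infty .$$
Allowing an extra growth rate $\eta$ for each derivative is standard [1, 16, 17]. In the next lemma the derivatives of the coefficient need not be small. They are absorbed by the familiar device of giving derivatives a small weight in the norm.

**Lemma 5.** *Let $0\le m<k$ and $\zeta\in X_0$. Let $M\in\mathcal E_0^m(\mathcal L(X,Z))$ satisfy $\|M(p,t)\|\le1/(2c)$ for all $p,t$. Then for each $p$ the equation*
$$w(p,\cdot)=T(\cdot)\zeta+K\bigl(M(p,\cdot)w(p,\cdot)\bigr) \tag{8}$$
*has a unique solution in $BC^\eta(X)$, and $w\in\mathcal E_1^m(X)$.*

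*Proof.* For fixed $p$, the right-hand side is a contraction of $BC^\eta(X)$. So it suffices to find a solution in $\mathcal E_1^m(X)$. For $0<\theta\le1$ we give the spaces $\mathcal E^m_1$ the complete norm
$$|w|_\theta:=\max_{|\alpha|\le m}\theta^{|\alpha|}\sup_p\|\partial^\alpha w(p,\cdot)\|_{(1+|\alpha|)\eta}.$$

*1.* Let $f\in\mathcal E_1^m(Z)$. By Lemma 4.iii, $K\partial^\alpha f$ is jointly continuous for $|\alpha|\le m$. For $|\alpha|<m$, the difference quotients of $\partial^\alpha f$ with respect to $p_i$ are averages of $\partial_i\partial^\alpha f$. They are thus bounded in $BC^{k\eta}(Z)$ and converge locally uniformly in $t$. Lemma 4.iii gives $\partial_iK\partial^\alpha f=K\partial_i\partial^\alpha f$. Consequently $Kf\in\mathcal E^m_1(X)$ and $|Kf|_\theta\le c|f|_\theta$.

*2.* Let $w\in\mathcal E^m_1(X)$. By the Leibniz rule,
$$\theta^{|\alpha|}\|\partial^\alpha(Mw)(p,\cdot)\|_{(1+|\alpha|)\eta}\le\sum_{\gamma\le\alpha}\binom\alpha\gamma\theta^{|\gamma|}\|\partial^\gamma M(p,\cdot)\|_{|\gamma|\eta}\,|w|_\theta\le\Bigl(\frac1{2c}+C\theta\Bigr)|w|_\theta ,$$
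where $C$ depends only on $M$ and $m$. Hence $|K(Mw)|_\theta\le(\tfrac12+cC\theta)|w|_\theta$. For small $\theta$, the right-hand side of (8) is a contraction of $\mathcal E_1^m(X)$. ∎

### 3.4 The modified equation and its fixed point

Assume from now on that $\dim X_0<\infty$, and choose linear coordinates on $X_0$. Take a smooth $\chi:X_0\to[0,1]$ with $\chi(\xi)=1$ for $\|\xi\|\le1$ and $\chi(\xi)=0$ for $\|\xi\|\ge2$. We cut off in the center direction and work on a convex strip around $X_0$ (compare [18]):
$$N(x):=\chi(P_0x/\delta)R(x),\qquad \mathcal D:=\{x\in X:\|Qx\|\le\delta\}.$$

The map $N:X\to Z$ is of class $C^k$, with $N(0)=0$ and $DN(0)=0$. It vanishes near every $x\in\mathcal D$ with $\|x\|>3\delta$. With $\rho(\delta):=\sup_{\|x\|\le3\delta}\|DR(x)\|$, we therefore have on $\mathcal D$
$$\|N\|\le3\delta\rho(\delta),\qquad\|DN\|\le\bigl(1+3\|P_0\|\sup\|D\chi\|\bigr)\rho(\delta).$$
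Now $\rho(\delta)\to0$ as $\delta\downarrow0$, and the derivatives of $R$ up to order $k$ are bounded near $0$. So we can fix $\delta>0$ such that, on $\mathcal D$,
$$\|N\|\le\frac\delta c,\qquad\|DN\|\le\frac1{2c},\qquad D^iN\text{ is bounded for }i\le k. \tag{9}$$

Let $\mathcal M$ be the closed set of $\mathcal D$-valued functions in $BC^\eta(X)$. By (9) and the choice of $c$, for each $\xi\in X_0$ the map
$$u\mapsto T(\cdot)\xi+K(N\circ u) \tag{10}$$
sends $\mathcal M$ into itself and has Lipschitz constant $1/2$. Denote its fixed point by $u(\xi,\cdot)$. Then $u(0,\cdot)=0$ and
$$\|u(\xi,\cdot)-u(\xi',\cdot)\|_\eta\le2\|T(\cdot)(\xi-\xi')\|_\eta\le C\|\xi-\xi'\| .$$
In particular, $u$ is jointly continuous.

The next proof follows the classical argument for smooth dependence on initial values in ordinary differential equations [6, Chapter V]. Lemma 5 takes the place of the theory of linear initial value problems.

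**Proposition 6.** *For each $\zeta\in X_0$, the directional derivative $\partial_\zeta u$ with respect to $\xi$ exists, belongs to $\mathcal E_1^{k-1}(X)$, and satisfies*
$$\partial_\zeta u=T(\cdot)\zeta+K\bigl(DN(u)\,\partial_\zeta u\bigr). \tag{11}$$

*Proof.* *1.* Take $p=(\xi,\varepsilon)\in X_0\times\mathbb R$ as the parameter and put
$$M(\xi,\varepsilon,t):=\int_0^1DN\bigl((1-s)u(\xi,t)+s\,u(\xi+\varepsilon\zeta,t)\bigr)\,ds .$$
This function is continuous, and $\|M\|\le1/(2c)$ because $\mathcal D$ is convex. Lemma 5 with $m=0$ gives a solution $w\in\mathcal E^0_1(X)$ of (8).

For $\varepsilon\ne0$, subtracting two fixed point equations shows that $\varepsilon^{-1}\bigl(u(\xi+\varepsilon\zeta,\cdot)-u(\xi,\cdot)\bigr)$ also solves (8). It therefore equals $w(\xi,\varepsilon,\cdot)$. As $w$ is continuous, $\partial_\zeta u(\xi,t)=w(\xi,0,t)$ exists, lies in $\mathcal E_1^0(X)$, and satisfies (11).

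*2.* Let $1\le m<k$ and suppose that $\partial_\zeta u\in\mathcal E_1^{m-1}(X)$ for all $\zeta$. Then $\partial^\alpha u$ is continuous and $\|\partial^\alpha u(\xi,t)\|\le Ce^{|\alpha|\eta|t|}$ for $1\le|\alpha|\le m$. For such $\alpha$, the chain rule expresses $\partial^\alpha[DN(u)]$ as a finite sum of terms
$$D^{l+1}N(u)\bigl[\partial^{\alpha_1}u,\dots,\partial^{\alpha_l}u,\,\cdot\,\bigr],\qquad\alpha_1+\dots+\alpha_l=\alpha,\quad\alpha_i\ne0 .$$
Since $l+1\le k$, each term is continuous, and by (9) it is bounded by $Ce^{|\alpha|\eta|t|}$. Thus $DN(u)\in\mathcal E_0^m(\mathcal L(X,Z))$. Lemma 5 applied to (11) gives $\partial_\zeta u\in\mathcal E_1^m(X)$. The result follows by induction on $m$. ∎

### 3.5 The center manifold theorem

**Theorem 7** (cf. [9, Theorem 39]). *Assume H-I, H-II and $\dim X_0<\infty$. There exist a $C^k$ map $\mathcal C:X_0\to X$ and an open ball $\mathcal B\subseteq X$ centered at $0$ such that*
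$$\mathcal C(0)=0,\qquad D\mathcal C(0)=I_{X_0\to X},\qquad P_0\mathcal C(\xi)=\xi\quad(\xi\in X_0).$$
*The set $\mathcal U:=\mathcal C^{-1}(\mathcal B)$ is an open neighborhood of $0$ in $X_0$, and $\mathcal W^{\rm c}_{\rm loc}:=\mathcal C(\mathcal U)$ has the following properties.*

i. *It is locally positively invariant: if $\psi\in\mathcal W^{\rm c}_{\rm loc}$ and $\Sigma(t,\psi)\in\mathcal B$ for $0\le t\le t_1$, then $\Sigma(t,\psi)\in\mathcal W^{\rm c}_{\rm loc}$ for $0\le t\le t_1$.*

ii. *Every solution $\mathbb R\to\mathcal B$ of (7) takes its values in $\mathcal W^{\rm c}_{\rm loc}$.*

*Proof.* *1.* Put $\mathcal C(\xi):=u(\xi,0)$. Then $\mathcal C(0)=0$ and $P_0\mathcal C(\xi)=\xi$. By Proposition 6, $\mathcal C$ has continuous partial derivatives up to order $k$, so it is of class $C^k$. At $\xi=0$, equation (11) reads $\partial_\zeta u(0,t)=T(t)\zeta$. Hence $D\mathcal C(0)\zeta=\zeta$.

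*2.* Let $\mathcal B$ have radius $\delta/(1+\|P_0\|)$. Then $\mathcal B\subseteq\mathcal D$, $N=R$ on $\mathcal B$, and $\mathcal W^{\rm c}_{\rm loc}=\mathcal C(X_0)\cap\mathcal B$.

By Lemma 4.i, the fixed points of the maps (10), as $\xi$ ranges over $X_0$, are exactly those $y\in\mathcal M$ that are $T$-solutions with forcing $N\circ y$. This set of functions is invariant under time translation. Each of its members therefore takes all its values in $\mathcal C(X_0)$. Every solution $\mathbb R\to\mathcal B$ of (7) is a member, which proves ii.

*3.* In the situation of i, write $\psi=\mathcal C(\xi)$. On $[0,t_1]$, both $\Sigma(\cdot,\psi)$ and $u(\xi,\cdot)$ are $\mathcal D$-valued $T$-solutions $y$ with forcing $N\circ y$ and $y(0)=\psi$. Since $N$ is Lipschitz on $\mathcal D$, they coincide by (V1) and Gronwall's inequality. Step 2 now gives $\Sigma(t,\psi)\in\mathcal C(X_0)\cap\mathcal B$. ∎

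## 4 Application to abstract DDEs

We first verify H-II from spectral information. A subscript $\mathbb C$ denotes complexification, and $A$ is the generator of $T$.

**Proposition 8** (cf. [9, Theorem 28]). *Suppose that $T$ is eventually norm continuous and that, for some $\gamma>0$,*
$$\sigma(A_{\mathbb C})\cap\{\lambda:0<|\operatorname{Re}\lambda|<\gamma\}=\emptyset. \tag{12}$$
*Then H-II holds.*

*Proof.* The spectral mapping theorem for eventually norm continuous semigroups [5, Theorem IV.3.10] gives $\sigma(T_{\mathbb C}(1))\setminus\{0\}=e^{\sigma(A_{\mathbb C})}$. So $\sigma(T_{\mathbb C}(1))$ consists of three compact parts, possibly empty, lying in $|z|\le e^{-\gamma}$, $|z|=1$ and $|z|\ge e^\gamma$.

The Riesz projections of these parts are obtained from $I$ and the resolvent integrals over the circles $|z|=e^{\pm\gamma/2}$. They commute with $T_{\mathbb C}$. They also commute with conjugation, because the circles are symmetric about the real axis. Hence they restrict to projections $P_-,P_0,P_+$ on $X$.

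On $X_0$ and $X_+$ the operator $T(1)$ is invertible. There $T(t):=T(t+n)T(1)^{-n}$, for any integer $n\ge-t$, extends $T$ to a $\mathcal C_0$-group. The spectral radius formula gives the estimates in H-II at integer times, with $\beta=\gamma/2$. Boundedness of $T$ on $[0,1]$ extends them to all times. ∎

Condition (12) is implied by the spectral assumptions of [9, Theorem 28]. The subspace $X_0$ is the same as there, since Lemma 4.i with $f=0$ characterizes it in terms of $T$ alone.

Now let $X=C([-h,0],Y)$ and let $T_0$ be the shift semigroup of (1). Thus $(T_0(t)\varphi)(\vartheta)$ equals $\varphi(t+\vartheta)$ if $t+\vartheta\le0$, and $S(t+\vartheta)\varphi(0)$ otherwise. The formulation of (1) as (2) is taken from [8, Lemma 6 and Proposition 8]. It uses $G=\ell\circ F$, where $\ell:Y\to X^{\odot\star}$ is an isomorphism onto a closed subspace such that, for continuous $f:[0,\infty)\to Y$,
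$$v_{T_0}(t,0,\ell f)=j\psi,\qquad\psi(\vartheta)=\int_0^{\max\{t+\vartheta,0\}}S(t+\vartheta-\tau)f(\tau)\,d\tau. \tag{13}$$

**Theorem 9** (cf. [9, Theorem 41]). *Let $F$ be of class $C^k$ with $F(0)=0$, let $S$ be norm continuous on $(0,\infty)$, and assume (12). Then H-I and H-II hold. If $\dim X_0<\infty$, the conclusions of Theorem 7 hold for the semiflow of (1).*

*Proof.* By (13), $Z=\ell Y$ is admissible, so H-I holds. By Proposition 8 it remains to check that $T$ is eventually norm continuous. This is known [5, Theorem VI.6.6], and the argument is short. For $t>h$, (13) gives $(T(t)\varphi)(\vartheta)=E(t+\vartheta)\varphi$, where
$$E(t)\varphi:=S(t)\varphi(0)+\int_0^tS(t-\tau)DF(0)T(\tau)\varphi\,d\tau .$$
For $0<t<t'\le t_1$ we have
$$\|E(t')-E(t)\|\le\|S(t')-S(t)\|+C\int_0^{t_1}\|S(\tau+t'-t)-S(\tau)\|\,d\tau+C(t'-t).$$
By dominated convergence, $E$ is uniformly norm continuous on compact subsets of $(0,\infty)$. Hence $T$ is norm continuous on $(h,\infty)$. ∎

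## 5 Conclusion

The center manifold theorem of [9] holds without H-III, and its proof needs no generators, no lifted projections and no fixed point theorem beyond Banach's. Once Theorem 3 is available, the forcing enters only through its integrals over intervals of length at most one. Admissibility places these in $X$, where the trichotomy is given.

## Appendix A. The space $X^{\odot\times}$

Let $A_0$ generate $T_0$. For large real $\lambda$, let $\mathcal R_\lambda$ be the resolvent of $A_0^{\odot\star}$, that is, the weak$^\star$ integral
$$\mathcal R_\lambda z=\int_0^\infty e^{-\lambda\tau}T_0^{\odot\star}(\tau)z\,d\tau .$$
Van Neerven [13] introduced the closed subspace $X^{\odot\times}:=\{z\in X^{\odot\star}:\mathcal R_\lambda z\in jX\}$. It does not depend on $\lambda$, by the resolvent identity and the relation $\mathcal R_\lambda j=j(\lambda-A_0)^{-1}$.

**Proposition 10** ([9, Theorem 13]). *$X^{\odot\times}$ is the largest admissible range for $T_0$.*

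*Proof.* *1.* We regularize with the resolvent; compare [13, Chapter 4]. Let $f:[s,t]\to X^{\odot\times}$ be continuous, extend it by a constant to the right, and put $v:=v_{T_0}(t,s,f)$. Then
$$\mathcal R_\lambda v=j\int_s^tT_0(t-\tau)j^{-1}\mathcal R_\lambda f(\tau)\,d\tau\in jX .$$
By (V2) and (V3), the orbit $T_0^{\odot\star}(\tau)v=v_{T_0}(t+\tau,s,f)-v_{T_0}(t+\tau,t,f)$ is norm continuous in $\tau\ge0$. Hence $\lambda\mathcal R_\lambda v\to v$ in norm as $\lambda\to\infty$, and $v\in jX$.

*2.* For maximality we use the argument of [9]. If $z$ lies in an admissible range and $f(\tau):=e^{\lambda\tau}z$, then $e^{-\lambda t}v_{T_0}(t,0,f)\in jX$. This converges in norm to $\mathcal R_\lambda z$ as $t\to\infty$, so $z\in X^{\odot\times}$. ∎

By Theorem 3.ii, the semigroups $T_0$ and $T$ therefore define the same space $X^{\odot\times}$.

**Remark 11.** Hypothesis H-III of [9] requires that $P_0^{\odot\star}$ and $P_+^{\odot\star}$ map $X^{\odot\times}$ into $jX$.

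It does not follow from H-II. Take $X=X_+=C_0(\mathbb R)$ and $T(t)\varphi=e^t\varphi(\cdot+t)$. Then $X^{\odot\star}=L^\infty(\mathbb R)$, and the resolvent is convolution with a one-sided exponential. The indicator function of $[0,1]$ lies in $X^{\odot\times}$ but not in $jX$.

It does hold under the assumptions of Proposition 8, which is the remaining assertion of [9, Theorem 28]. For $P\in\{P_0,P_+\}$, the group on $PX$ is eventually norm continuous and hence norm continuous. So $H:=(\lambda-A)P$ is bounded and commutes with $T$. For $z\in X^{\odot\times}$ we obtain
$$P^{\odot\star}z=H^{\odot\star}(\lambda-A^{\odot\star})^{-1}z\in H^{\odot\star}jX=jHX\subseteq jX .$$
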